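\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Exch}{\mathsf{Exch}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\Univ}{\mathsf{Asso}_{\mathrm{un}}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\conv}{conv}

\title{The exchange polytope of a finite type cluster algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each finite Dynkin type, we consider the convex hull of all pairs formed by a cluster and its exchange matrix. We show that this polytope projects onto every generalized associahedron whose quadrilateral faces are parallelograms, and we compute its dimension. We also settle two experimental observations on the universal associahedron: it always has codimension one, but its face lattice depends on the exchange submodular function.
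\end{abstract}

\maketitle

\section{Introduction}

The clusters of a finite type cluster algebra label the vertices of a simple polytope, the \defn{generalized associahedron}~\cite{FZ-Y, FZ2, CFZ}. This polytope has many realizations. C.~Hohlweg, C.~Lange and H.~Thomas gave one for each acyclic seed~\cite{HLT}. C.~Hohlweg, V.~Pilaud and S.~Stella gave one for each seed and each exchange submodular function~$h$~\cite{HPS}. All polytopes with the same normal fans were then described in~\cite{BMCLDMTY, PPPP}. In type~$A$ there are further realizations with different normal fans, such as the secondary polytopes of convex polygons~\cite{GKZ, CSZ}.

Two constructions organize parts of this collection. For fixed~$h$, the realizations of~\cite{HPS} are coordinate projections of a \defn{universal associahedron}~$\Univ^h(\Gamma)$. The secondary polytopes are projections of the \defn{universal polytope} of triangulations~\cite{BFS, DHSS}. In this paper we define a single polytope, in every finite type, which extends the second construction and projects onto the first for all~$h$.

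Let~$\X$ be the set of cluster variables of type~$\Gamma$. Write~$\chi(C) \in \R^\X$ for the characteristic vector of a cluster~$C$, and~$B(C) \in \R^{\X \times \X}$ for its exchange matrix extended by zeros. The \defn{exchange polytope}~$\Exch(\Gamma)$ is the convex hull of the points~$(\chi(C), B(C))$.

\begin{theorem}
\label{thm:main}
Let~$\Gamma$ be a finite Dynkin type.
\begin{enumerate}[(i)]
\item Every generalized associahedron of type~$\Gamma$ whose quadrilateral faces are parallelograms is an affine image of~$\Exch(\Gamma)$. This includes all polytopes whose normal fan is a $\mathbf{g}$-vector fan of type~$\Gamma$. The polytopes~$\Univ^h(\Gamma)$ are affine images of~$\Exch(\Gamma)$ as well.
\item The dimension of~$\Exch(\Gamma)$ is~$N + r$, where~$N$ is the number of positive roots and~$r$ is the number of antichains of the root poset formed by two non-orthogonal roots.
\end{enumerate}
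\end{theorem}

The proof shows that the parallelogram identities generate all affine relations among the points~$(\chi(C), B(C))$. In particular, the vertices of any realization as in~(i) are given by a formula
\[
C \longmapsto \sum_{x \in C} \mathbf{a}_x + \sum_{x,y \in C} b_{xy}(C) \, \mathbf{a}_{xy}
\]
with vectors~$\mathbf{a}_x, \mathbf{a}_{xy}$ that do not depend on~$C$.

Computer experiments reported in~\cite[Sect.~7.2]{HPS} suggested that~$\Univ^h(\Gamma) \subset \R^\X$ has codimension~$1$, and that its face lattice and $f$-vector do not depend on~$h$. Expressing this polytope through exchange matrices, we prove the first statement and disprove the second.

\begin{theorem}
\label{thm:dimension}
For any irreducible finite type~$\Gamma$ and any exchange submodular function~$h$, the affine span of~$\Univ^h(\Gamma)$ is a linear hyperplane of~$\R^\X$. It has an explicit normal vector with positive coordinates.
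\end{theorem}

\begin{theorem}
\label{thm:lattice}
If~$\Gamma$ is irreducible and contains a subdiagram of type~$A_4$, then the number of facets of~$\Univ^h(\Gamma)$ depends on~$h$. In type~$A_6$, it already varies among the functions~$h$ invariant under the rotations of the polygon.
\end{theorem}

Some ingredients come from earlier work. V.~Fock and A.~Goncharov view the exchange matrix of a seed as a bivector on the cluster variables~\cite{FG}. The use of a linear orientation in Section~\ref{sec:additive} follows the classical argument for $h$-vectors of simple polytopes, see~\cite{Kalai}. Mesh relations are central in~\cite{BMCLDMTY, PPPP}. The scope of our results is limited: we have no inequality description of~$\Exch(\Gamma)$ for general~$\Gamma$, and we make no progress on the main open problems about $\mathbf{g}$-vector fans beyond finite type, such as Demonet's question (see~\cite{MP}).

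Sections~\ref{sec:cluster} and~\ref{sec:polytopes} gather the background on cluster algebras and on polytopes. Section~\ref{sec:additive} determines all functions on clusters that satisfy the parallelogram identities, and Section~\ref{sec:exchange} deduces Theorem~\ref{thm:main}. Section~\ref{sec:examples} treats rank~$2$ and type~$A$. Theorems~\ref{thm:dimension} and~\ref{thm:lattice} are proved in Section~\ref{sec:universal}.

\section{Finite type cluster algebras}
\label{sec:cluster}

We follow the conventions of~\cite{FZ4}, so that exchange relations are read from columns. We write~$[a]_+ = \max(a,0)$, and apply this coordinatewise to vectors.

\subsection{Clusters and exchange matrices}

Fix a finite type~$\Gamma$ of rank~$n$. The coefficient-free cluster algebra of type~$\Gamma$ has a set~$\X$ of~$N+n$ cluster variables. A cluster~$C$ determines its exchange matrix~$B(C) = (b_{xy}(C))$. We put~$b_{xy}(C) = 0$ unless~$x,y \in C$. The mutation~$\mu_s$ replaces~$s \in C$ by a new variable~$s'$, negates the corresponding row and column, and adds
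\begin{equation}
\label{eq:mutation}
[b_{xs}]_+ [b_{sy}]_+ - [-b_{xs}]_+ [-b_{sy}]_+
\end{equation}
to each other entry~$b_{xy}$. There are numbers~$e_x > 0$, for~$x \in \X$, with~$b_{xy} e_y = -b_{yx} e_x$ in all seeds and~$e_{s'} = e_s$ for all mutations. The matrices~$\pm B(C)$ and~$\pm B(C)^T$ define the same cluster complex, and we identify their cluster variables accordingly.

Two variables are \defn{compatible} if they lie in a common cluster. We use the following facts~\cite{FZ-Y, FZ2, CFZ}.
\begin{itemize}
\item The clusters are the maximal sets of pairwise compatible variables. The resulting \defn{cluster complex} is dual to a simple polytope. Any polytope with this face lattice is called a generalized associahedron.
\item The clusters containing a face~$\sigma$ are connected by mutations outside~$\sigma$. After deleting~$\sigma$ from these clusters and their matrices, we get a cluster pattern of finite type, the \defn{link} of~$\sigma$.
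\item For distinct~$s,t \in C$, the $2$-face dual to~$C \ssm \{s,t\}$ is a quadrilateral if and only if~$b_{st}(C) = 0$. Its vertices are then~$C$, $\mu_s C$, $\mu_t C$ and~$\mu_s\mu_t C$. We call it a \defn{square}.
\end{itemize}
If~$\Gamma$ is irreducible, the graph of incompatible pairs on~$\X$ is connected. Otherwise the cluster complex would be a join, any two variables from different factors would give a square, and all exchange matrices would be decomposable.

\subsection{Bipartite seeds}

A seed is \defn{bipartite} if each column of its matrix is nonnegative or nonpositive. Mutating all variables with a nonpositive column gives another bipartite seed. Iterating this operation produces the \defn{bipartite belt}, which is periodic and contains each variable in one position up to periodicity~\cite[Sect.~8 and~11]{FZ4}.

For~$z \in \X$, let~$C_z$ be the cluster of the belt in which~$z$ is about to be mutated. Let~$\tau z$ be the variable replacing~$z$, and put~$a_{yz} = -b_{yz}(C_z) \ge 0$. Then~$\tau$ is a permutation of~$\X$, and comparing two consecutive seeds of the belt gives
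\begin{equation}
\label{eq:belt}
e_z \, a_{yz} = e_y \, a_{z,\tau^{-1}y}.
\end{equation}
The variable~$z$ also lies in a bipartite seed in which its column is nonnegative.

Given a bipartite seed containing~$z$, let~$d_z(w)$ be the exponent of~$z$ in the denominator of~$w \in \X$. By~\cite[Thm.~1.9]{FZ2} and~\cite{FZ-Y}, we have~$d_z(z) = -1$, while for~$w \ne z$ the number~$d_z(w)$ is zero if~$w$ is compatible with~$z$ and positive otherwise. For each mutation~$s \mapsto s'$,
\begin{equation}
\label{eq:denominators}
d_z(s) + d_z(s') = \max\Big( \sum_y [b_{ys}]_+ d_z(y), \ \sum_y [-b_{ys}]_+ d_z(y) \Big).
\end{equation}

\subsection{$\mathbf{g}$- and $\mathbf{c}$-vectors}

Take principal coefficients at a seed with variables~$x_i$ and matrix~$B'$. The algebra is graded: $x_i$ has degree the $i$-th unit vector, and the coefficient~$y_j$ has degree the negative of the $j$-th column of~$B'$. The degree of a cluster variable~$w$ is its \defn{$\mathbf{g}$-vector}. We have~$w = x^{\mathbf{g}(w)} F_w(\hat y)$, where~$\hat y_j = y_j \prod_i x_i^{b'_{ij}}$ and~$F_w$ is a polynomial with constant term~$1$~\cite{FZ4, GHKK}. The $\mathbf{g}$-vectors of the clusters span a complete simplicial fan. Within one cluster, they weakly agree in sign in each coordinate.

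We also need the duality of~\cite[Thm.~1.2]{NZ}. Let the initial cluster be~$C$, and let~$C'$ be another cluster, with matrix~$B''$. For~$w \in C$ and~$z \in C'$, the $w$-coordinate of the $\mathbf{c}$-vector of~$z$ in~$C'$ equals the $z$-coordinate of the $\mathbf{g}$-vector of~$w$ for the initial seed~$(C', B''^{\,T})$.

\begin{lemma}
\label{lem:sink}
Suppose that the initial matrix~$B'$ is bipartite and that its row~$z$ is nonnegative. Then the $z$-coordinate of~$\mathbf{g}(w)$ is~$-d_z(w)$, for all~$w \in \X$.
\end{lemma}

\begin{proof}
The exponent of~$z$ in each~$\hat y_j$ is nonnegative, and~$F_w$ has constant term~$1$. So the least exponent of~$z$ in~$x^{\mathbf{g}(w)} F_w(\hat y)$ is the $z$-coordinate of~$\mathbf{g}(w)$.
\end{proof}

For acyclic initial seeds, we rely on the following description.

\begin{theorem}[\cite{ST, RS}]
\label{thm:acyclic}
Suppose that the initial seed is acyclic of finite type. The $\mathbf{c}$-vectors of any seed are linearly independent roots of the corresponding finite root system. Two of them are orthogonal if and only if the corresponding entry of the exchange matrix vanishes. Two distinct $\mathbf{c}$-vectors of the same sign in a seed have a nonpositive scalar product.
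\end{theorem}

\subsection{The universal associahedron}

For a cluster~$C$ and~$z \in \X$, let~$(u_{zx}(C))_{x \in C}$ be the $\mathbf{g}$-vector of~$z$ for the initial seed~$(C, -B(C))$. We put~$u_{zx}(C) = 0$ for~$x \notin C$. By~\cite{Reading-universal}, these are the universal coefficients of the dual cluster algebra. If~$z \in C$, the row~$z$ is a unit vector. Under the mutation~$\mu_s$, the table changes by
\begin{equation}
\label{eq:rows}
u'_{zs'} = -u_{zs}
\qquad\text{and}\qquad
u'_{zy} = u_{zy} + [u_{zs}]_+ [-b_{ys}]_+ - [-u_{zs}]_+ [b_{ys}]_+ \quad \text{for } y \in C \ssm \{s\}.
\end{equation}

A function~$h : \X \to \R_{>0}$ is \defn{exchange submodular} if, for every mutation~$s \mapsto s'$, both numbers
\[
\gamma^\pm = h(s) + h(s') - \sum_y [\pm b_{ys}]_+ \, h(y)
\]
are positive. Such functions exist~\cite{HPS}, and they form an open convex cone. The universal associahedron~$\Univ^h(\Gamma) \subset \R^\X$ is the convex hull of the points~$p(C)$ with coordinates
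\begin{equation}
\label{eq:point}
p_z(C) = \sum_{x \in C} u_{zx}(C) \, h(x).
\end{equation}
Writing~$u_{\bullet s}$ for the column~$s$ of the table at~$C$, Equation~\eqref{eq:rows} gives
\begin{equation}
\label{eq:edge}
p(\mu_s C) - p(C) = \gamma^+ [-u_{\bullet s}]_+ - \gamma^- [u_{\bullet s}]_+.
\end{equation}

\begin{theorem}[{\cite[Sect.~5 and~7]{HPS}}]
\label{thm:HPS}
Let~$C_\circ$ be a cluster with matrix~$B_\circ$. The points~$(p_z(C))_{z \in C_\circ}$ are the vertices of a generalized associahedron~$\Asso^h(B_\circ)$, whose normal fan is the $\mathbf{g}$-vector fan of~$B_\circ$. The sum of the coordinates decreases along the edge from~$C$ to~$\mu_s C$ if the dual $\mathbf{c}$-vector~$(u_{zs}(C))_{z \in C_\circ}$ is positive, and increases if it is negative.
\end{theorem}

The dual $\mathbf{c}$-vectors of a cluster form the basis dual to its $\mathbf{g}$-vectors~\cite{NZ}. Hence every polytope with this normal fan has vertices~$(p_z(C))_{z \in C_\circ}$, where~$h$ in~\eqref{eq:point} is replaced by its support function.

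Theorem~\ref{thm:HPS} also shows that the clusters containing a face~$\sigma$ are the vertices of a face of~$\Univ^h(\Gamma)$, which we denote by~$F_\sigma$. In particular, all points~$p(C)$ are vertices.

\section{Polyhedral geometry}
\label{sec:polytopes}

Consider a generalized associahedron, and a linear \defn{height} function that is not constant on any edge. Define the \defn{descent set} of a cluster~$C$ as
\[
D(C) = \{ x \in C \mid \mu_x C \text{ is lower than } C \}.
\]

\begin{lemma}
\label{lem:height}
Every cluster~$C' \ne C$ containing~$D(C)$ is higher than~$C$. If~$s,t \in D(C)$ give a square, then~$C$ is higher than the three other vertices of this square.
\end{lemma}

\begin{proof}
In the face dual to~$D(C)$, all edges at~$C$ go up, so~$C$ is the unique lowest vertex. In the square, both edges at~$C$ go down, so~$C$ is the unique highest vertex.
\end{proof}

The next standard lemma passes from labeled face lattices to face numbers.

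\begin{lemma}
\label{lem:facets}
Let~$P_h \subset \R^d$ be full-dimensional polytopes whose vertices are labeled by a fixed finite set and depend continuously on a parameter~$h$ in a convex set. If some set of labels is the vertex set of a face of~$P_h$ for some~$h$ but not for all~$h$, then the number of facets of~$P_h$ is not constant.
\end{lemma}

\begin{proof}
The labeled face lattice is not locally constant. So there is a sequence~$h_k \to h_0$ such that all~$P_{h_k}$ have the same labeled face lattice, different from that of~$P_{h_0}$. For each facet of~$P_{h_k}$, take the convex hull of the corresponding vertices of~$P_{h_0}$. Each of these cells lies in a facet of~$P_{h_0}$, and together they cover its boundary. The cells of dimension~$d-1$ already cover the boundary, and each lies in a unique facet. If a facet contains only one such cell, then both have the same vertices. Thus~$P_{h_k}$ has at least as many facets as~$P_{h_0}$, and equality would force the labeled face lattices to agree.
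\end{proof}

\section{Square-additive functions}
\label{sec:additive}

\begin{definition}
A function~$f$ from the set of clusters to a real vector space is \defn{square-additive} if
\[
f(C) + f(\mu_s \mu_t C) = f(\mu_s C) + f(\mu_t C)
\]
for every cluster~$C$ and all distinct~$s,t \in C$ with~$b_{st}(C) = 0$.
\end{definition}

\begin{lemma}
\label{lem:additive}
For all~$x,y,z \in \X$, the functions~$\chi_x$, $b_{xy}$ and~$u_{zx}$ are square-additive.
\end{lemma}

\begin{proof}
Consider a square given by~$s,t \in C$, and let~$s',t'$ be the variables replacing them. On this square, $\chi_x$ depends on at most one of the two mutations, so it is additive.

Since~$b_{st} = b_{ts} = 0$, Equations~\eqref{eq:mutation} and~\eqref{eq:rows} show that~$\mu_t$ changes neither the row and column~$s$ of the exchange matrix nor the entries~$u_{zs}$. The same holds for~$s'$, and with the roles of~$s$ and~$t$ reversed. If~$x,y \in C \ssm \{s,t\}$, it follows that~$\mu_s$ adds the same amount to~$b_{xy}$, and to~$u_{zx}$, before and after~$\mu_t$. If one index is~$s$ or~$s'$, the entry does not depend on the mutation at~$t$; in particular, it vanishes throughout the square when the other index is~$t$ or~$t'$. The case of~$t$ or~$t'$ is symmetric. All remaining entries vanish on the square.
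\end{proof}

We now prove the converse. Fix an acyclic seed~$(C_\circ, B_\circ)$, and use as height on~$\Asso^h(B_\circ)$ the negative of the sum of the coordinates. By Theorem~\ref{thm:HPS}, the descent set~$D(C)$ consists of the variables whose dual $\mathbf{c}$-vector is negative.

\begin{lemma}
\label{lem:triangle}
Among any three variables of~$D(C)$, there are two variables~$s,t$ with~$b_{st}(C) = 0$.
\end{lemma}

\begin{proof}
Otherwise, Theorem~\ref{thm:acyclic} applied to~$-B_\circ^T$ gives three linearly independent roots with pairwise negative scalar products. After scaling them to unit length, these products are at most~$-1/2$. The sum of the three vectors then has squared length at most~$0$, which contradicts their independence.
\end{proof}

Call a cluster~$C$ \defn{basic} if~$b_{st}(C) \ne 0$ for all distinct~$s,t \in D(C)$. By Lemma~\ref{lem:triangle}, a basic cluster has at most two descents. We attach to it the function
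\[
f_C =
\begin{cases}
1 & \text{if } D(C) = \varnothing, \\
\chi_x & \text{if } D(C) = \{x\}, \\
b_{xy} & \text{if } D(C) = \{x,y\}, \text{ for a chosen order of } x \text{ and } y.
\end{cases}
\]

\begin{theorem}
\label{thm:basis}
The functions~$f_C$, for~$C$ basic, form a basis of the space of real square-additive functions. This space has dimension~$1 + N + r$.
\end{theorem}

\begin{proof}
Let~$f$ be square-additive and zero on all basic clusters. If~$C$ is not basic, two of its descents give a square, whose other vertices are lower than~$C$ by Lemma~\ref{lem:height}. By induction on the height, $f = 0$. The dimension is therefore at most the number of basic clusters.

The functions~$f_C$ are square-additive by Lemma~\ref{lem:additive}, and~$f_C(C) \ne 0$. If~$f_C(C') \ne 0$, then~$C'$ contains~$D(C)$, so that~$C' = C$ or~$C'$ is higher than~$C$. The matrix~$(f_C(C'))$, indexed by basic clusters, is thus triangular with nonzero diagonal. Hence the~$f_C$ form a basis.

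It remains to count the basic clusters. Send~$C$ to the group generated by the reflections in its negative dual $\mathbf{c}$-vectors. By~\cite{Reading-sortable, RS}, this is a bijection onto the noncrossing parabolic subgroups for the Coxeter element of~$B_\circ$, and the rank of the subgroup is~$|D(C)|$. By Theorem~\ref{thm:acyclic}, the basic clusters correspond to the trivial subgroup, the~$N$ subgroups of rank~$1$, and the irreducible subgroups of rank~$2$. Finally, each conjugacy class contains as many noncrossing parabolic subgroups as subgroups generated by antichains of the root poset~\cite{AR}. So there are~$r$ irreducible ones of rank~$2$.
\end{proof}

\section{The exchange polytope}
\label{sec:exchange}

\begin{definition}
The \defn{exchange polytope} of type~$\Gamma$ is
\[
\Exch(\Gamma) = \conv \big\{ (\chi(C), B(C)) \;\big|\; C \text{ cluster} \big\} \subset \R^\X \times \R^{\X \times \X}.
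\]
\end{definition}

The vectors~$\chi(C)$ are distinct vertices of a cube, so each cluster gives a vertex of~$\Exch(\Gamma)$. Theorem~\ref{thm:basis} translates into the following universal property.

\begin{theorem}
\label{thm:universalProperty}
A map~$q$ from the clusters to a finite dimensional real vector space is square-additive if and only if there is an affine map on~$\Exch(\Gamma)$ that sends~$(\chi(C), B(C))$ to~$q(C)$ for all~$C$.
\end{theorem}

\begin{proof}
It suffices to treat each coordinate of~$q$. The affine functions on~$\Exch(\Gamma)$ are the linear combinations of~$1$, the~$\chi_x$ and the~$b_{xy}$. By Lemma~\ref{lem:additive} and Theorem~\ref{thm:basis}, these combinations are exactly the square-additive functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quadrilateral faces of a generalized associahedron are parallelograms if and only if its vertex map is square-additive. The map~\eqref{eq:point} is square-additive for any function~$h$, by Lemma~\ref{lem:additive}. So~(i) follows from Theorem~\ref{thm:universalProperty} and the remark after Theorem~\ref{thm:HPS}. The space of affine functions on~$\Exch(\Gamma)$ has dimension~$1 + N + r$, which gives~(ii).
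\end{proof}

The recursive structure of generalized associahedra lifts to exchange polytopes.

\begin{corollary}
The clusters containing a face~$\sigma$ of the cluster complex are the vertices of a face of~$\Exch(\Gamma)$. This face is affinely isomorphic to the product of the exchange polytopes of the irreducible components of the link of~$\sigma$.
\end{corollary}

\begin{proof}
These clusters maximize~$\sum_{x \in \sigma} \chi_x$. Keeping only the coordinates indexed by the link maps this face onto the exchange polytope of the link, which is the stated product. The other coordinates are square-additive on the link. By Theorem~\ref{thm:universalProperty}, they are affine functions of those that we kept, so the map is an isomorphism.
\end{proof}

\section{Two families of examples}
\label{sec:examples}

\subsection{Rank~$2$}

In types~$A_2$, $B_2$ and~$G_2$ there is no square, so every function on clusters is square-additive. The exchange polytopes are thus simplices, of dimensions~$4$, $5$ and~$7$. This agrees with Theorem~\ref{thm:main}, since~$N$ equals~$3$, $4$ and~$6$, and~$r = 1$.

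\subsection{Type~$A$}
\label{subsec:typeA}

The clusters of type~$A_n$ are the triangulations of a convex $(n+3)$-gon. The entry~$b_{xy}$ is~$\pm 1$ if the diagonals~$x$ and~$y$ bound a common triangle, with a sign given by their cyclic order, and is~$0$ otherwise. The universal polytope of~\cite{BFS, DHSS} is the convex hull of the characteristic vectors of the sets of triangles of all triangulations.

\begin{proposition}
The polytope~$\Exch(A_n)$ is affinely isomorphic to the universal polytope of the $(n+3)$-gon.
\end{proposition}

\begin{proof}
The two flips of a square modify disjoint sets of triangles. So the characteristic function of each triangle is square-additive, and is affine on~$\Exch(A_n)$ by Theorem~\ref{thm:universalProperty}. Conversely, $\chi_x$ and~$b_{xy}$ are linear combinations of these functions.
\end{proof}

Here~$N = \binom{n+1}{2}$ and~$r = \binom{n+1}{3}$, so Theorem~\ref{thm:main} recovers the known dimension~$\binom{n+2}{3}$. An inequality description is given in~\cite{DHSS}.

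We will need the table~$u$ in this model. It is given by shear coordinates, see~\cite{FT} and~\cite[Sect.~6.2]{HPS}. Its rows can be indexed by the pairs of non-adjacent sides of the polygon. The quadrilateral of a flip cuts the boundary of the polygon into four consecutive arcs~$R_1, R_2, R_3, R_4$. The corresponding column equals~$1$ on one of the two \defn{boxes}~$R_1 \times R_3$ and~$R_2 \times R_4$, equals~$-1$ on the other, and vanishes elsewhere.

\section{Further properties of the universal associahedron}
\label{sec:universal}

In this section, $\Gamma$ is irreducible and~$h$ is exchange submodular.

\subsection{Mesh relations}

The following identity makes explicit how exchange matrices enter the projection~$\Exch(\Gamma) \to \Univ^h(\Gamma)$. For a cluster~$C$ and~$z \in \X$, put
\[
\beta_z(C) = \sum_{x \in C} b_{xz}(C) \, h(x).
\]
Note that~$\beta_z(C) = 0$ if~$z \notin C$.

\begin{proposition}
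\label{prop:mesh}
For every cluster~$C$ and every~$z \in \X$,
\[
p_z(C) + p_{\tau z}(C) - \sum_{y \in \X} a_{yz} \, p_y(C) = \beta_z(C).
\]
\end{proposition}

\begin{proof}
Take principal coefficients at the seed~$(C, -B(C))$, and let~$\mathbf{c}$ be the $\mathbf{c}$-vector of~$z$ in~$C_z$. The matrix at~$C_z$ is~$-B(C_z)$, so the exchange relation reads
\[
z \cdot \tau z = y^{[\mathbf{c}]_+} \prod_{w} w^{a_{wz}} + y^{[-\mathbf{c}]_+}.
\]
By duality, the coordinate of~$\mathbf{c}$ at~$w \in C$ is the $z$-coordinate of the $\mathbf{g}$-vector of~$w$ for the initial matrix~$-B(C_z)^T$. The row~$z$ of this matrix is nonnegative. By Lemma~\ref{lem:sink}, this coordinate is~$1$ if~$w = z$ and is nonpositive otherwise. Hence~$y^{[\mathbf{c}]_+}$ equals~$y_z$ if~$z \in C$, and equals~$1$ if not. In both cases its degree is~$(b_{xz}(C))_{x \in C}$. Since the exchange relation is homogeneous, we obtain
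\[
u_{zx}(C) + u_{\tau z, x}(C) - \sum_{y \in \X} a_{yz} \, u_{yx}(C) = b_{xz}(C)
\]
for all~$x \in C$. Multiply by~$h(x)$ and sum over~$x$.
\end{proof}

\subsection{Dimension}

Define~$m \in \R^\X$ by
\[
m_y = e_y \Big( h(\tau^{-1} y) + h(y) - \sum_{z \in \X} a_{z, \tau^{-1} y} \, h(z) \Big).
\]
Its coordinates are positive, since~$h$ is exchange submodular. We show that the affine span of~$\Univ^h(\Gamma)$ is the hyperplane orthogonal to~$m$.

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Multiply the identity of Proposition~\ref{prop:mesh} by~$e_z h(z)$ and sum over~$z$. Using~\eqref{eq:belt}, we get
\[
\langle m, p(C) \rangle = \sum_{x,z \in C} h(x) \, b_{xz}(C) \, e_z \, h(z) = 0,
\]
because the matrix~$(b_{xz} e_z)$ is skew-symmetric.

Conversely, suppose that~$\langle v, p(C) \rangle$ does not depend on~$C$. Subtracting a multiple of~$m$, we may assume that~$v$ is nonnegative and has a zero coordinate. Given~$z \in \X$, choose a bipartite seed~$C$ in which the column~$z$ is nonnegative. The row~$z$ of~$-B(C)$ is then nonnegative, so~$u_{wz}(C) = -d_z(w)$ by Lemma~\ref{lem:sink}. Equation~\eqref{eq:edge} for the mutation at~$z$ gives
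\[
\gamma^- \, v_z = \gamma^+ \sum_{w \ne z} d_z(w) \, v_w.
\]
Thus~$v_z = 0$ implies~$v_w = 0$ for all~$w$ incompatible with~$z$. The graph of incompatible pairs is connected, so~$v = 0$.
\end{proof}

\begin{example}
In the type~$C_2$ example of~\cite[Sect.~7.2]{HPS}, the function~$h$ alternates between~$3$ and~$4$, and~$m$ is proportional to~$(2,1,2,1,2,1)$. This vector is indeed orthogonal to the six vertices listed there, such as~$(3,4,-3,-4,-1,2)$.
\end{example}

Since no coordinate of~$m$ vanishes, we obtain the following.

\begin{corollary}
\label{coro:projections}
The projection of~$\Univ^h(\Gamma)$ on any proper coordinate subspace is full-dimensional. Forgetting a single coordinate is an affine isomorphism onto the image.
\end{corollary}

\subsection{Face lattice}

We exhibit a set of clusters that forms a face for some functions~$h$ only. We first restrict linear functionals to the faces~$F_\sigma$.

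\begin{lemma}
\label{lem:restriction}
Let~$\X'$ be the set of variables of the link of~$\sigma$, and let~$u'$ be the table of this link. There is a linear map~$v \mapsto \bar v$ from~$\R^\X$ to~$\R^{\X'}$, sending positive vectors to positive vectors, such that
\[
\big\langle v, [\pm u_{\bullet s}(C)]_+ \big\rangle = \big\langle \bar v, [\pm u'_{\bullet s}(C \ssm \sigma)]_+ \big\rangle
\]
for all clusters~$C \supseteq \sigma$ and all~$s \in C \ssm \sigma$.
\end{lemma}

\begin{proof}
Restrict a row~$z$ of~$u$ to the columns outside~$\sigma$. It then obeys the rule~\eqref{eq:rows} of the link. At one cluster, it lies in a cone of the $\mathbf{g}$-vector fan of the link. So it is a nonnegative combination of rows~$y$ of~$u'$, with coefficients~$\lambda_{zy}$ supported on compatible variables. These rows weakly agree in sign at every cluster, and~\eqref{eq:rows} is linear on such families. Hence the same combination holds at every cluster, and also for positive and negative parts. For~$z \in \X'$, the restricted row is the row~$z$ of~$u'$. Thus~$\bar v_y = \sum_z \lambda_{zy} v_z$ has the required properties.
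\end{proof}

Suppose now that the link of~$\sigma$ has type~$A_3$. Identify its clusters with the triangulations of a hexagon with vertices~$1, \dots, 6$, and let~$y$ be the diagonal~$14$. Four of these triangulations contain~$y$. Let~$G$ be the set of the ten others.

\begin{proposition}
\label{prop:face}
The set~$G$ is the vertex set of a face of~$\Univ^h(\Gamma)$ if and only if~$\beta_y$ is nonzero and has the same sign on the four clusters containing~$\sigma \cup \{y\}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:mesh}, $\beta_y$ is an affine function on~$F_\sigma$, and it vanishes on~$G$. So the condition is sufficient. For the converse, we show that the affine functions on~$F_\sigma$ vanishing on~$G$ are the multiples of~$\beta_y$.

Let~$\langle v, p(\cdot) \rangle$ be constant on~$G$. Let~$S_i$ be the side of the hexagon from~$i$ to~$i+1$. As in Section~\ref{subsec:typeA}, index the coordinates~$\bar v_{ij}$ and~$\bar m_{ij} > 0$ by the pairs of non-adjacent sides~$S_i, S_j$. For a box~$A$, put
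\[
t(A) = \sum_{ij \in A} \bar v_{ij} \Big/ \sum_{ij \in A} \bar m_{ij}.
\]
Apply~\eqref{eq:edge} and Lemma~\ref{lem:restriction} to both~$v$ and~$m$. They show that~$t$ takes the same value on the two boxes of any flip within~$G$.

The set~$G$ contains the five triangulations using the diagonal~$35$. These are the triangulations of a pentagon whose sides correspond to the arcs~$S_1$, $S_2$, $S_3 \cup S_4$, $S_5$, $S_6$. Name these arcs~$R_1, \dots, R_5$, with indices modulo~$5$. The five flips say that~$t(R_{i+2} \times R_{i+4})$ is an average, with positive weights, of~$t(R_i \times R_{i+3})$ and~$t(R_{i+1} \times R_{i+3})$. Looking at the largest of these five values, we see that they are all equal.

The same holds for the triangulations using~$26$, where~$S_6$ and~$S_1$ are merged. The box~$S_2 \times S_5$ occurs for both pentagons, so the two common values agree. Subtracting a multiple of~$m$ from~$v$, we may assume that this value is~$0$. Then
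\[
\bar v_{15} = \bar v_{24} = \bar v_{25} = \bar v_{26} = \bar v_{35} = 0
\qquad\text{and}\qquad
\bar v_{13} = \bar v_{46} = -\bar v_{14} = -\bar v_{36}.
\]
By~\eqref{eq:edge}, the vector~$\bar v$ determines~$\langle v, p(\cdot) \rangle$ on~$F_\sigma$ up to a constant. So the affine functions on~$F_\sigma$ vanishing on~$G$ form a space of dimension at most~$1$.

Finally, $\beta_y$ is not identically zero on~$F_\sigma$. Indeed, on a cluster containing~$y$, it equals~$\gamma^- - \gamma^+$ for the flip of~$y$. Since~$m$ is orthogonal to~\eqref{eq:edge}, it vanishes only if the two boxes of this flip have the same $\bar m$-weight. For the quadrilateral~$1346$ this forces~$\bar m_{36} > \bar m_{14}$, and for the quadrilateral~$1245$ it forces~$\bar m_{14} > \bar m_{36}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By Corollary~\ref{coro:projections}, Lemma~\ref{lem:facets} applies to the polytopes~$\Univ^h(\Gamma)$. It thus suffices to find one function~$h$ that satisfies the condition of Proposition~\ref{prop:face} and one that does not.

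Choose a face~$\sigma_0$ whose link has type~$A_4$. Model this link on the heptagon with consecutive vertices~$1,2,3,0,4,5,6$, and let~$\sigma = \sigma_0 \cup \{34\}$. The link of~$\sigma$ is modeled on the hexagon~$123456$. A cluster containing~$\sigma$ and~$y = 14$ is determined by the triangles~$1k4$ and~$1\ell4$, with~$k \in \{2,3\}$ and~$\ell \in \{5,6\}$. Up to a global sign and to the terms coming from~$\sigma_0$, the value of~$\beta_y$ on this cluster is
\begin{equation}
\label{eq:beta}
\beta(k,\ell) = h(1k) - h(k4) + h(4\ell) - h(\ell 1),
\end{equation}
where~$h$ is zero on the sides of the heptagon.

For~$z \in \X$, the function~$[d_z]_+$ satisfies the weak inequalities~$\gamma^\pm \ge 0$. This follows from~\eqref{eq:denominators} when~$z$ lies in neither cluster of the mutation. When~$z$ lies in one of them, $[d_z]_+$ vanishes on their intersection and the inequalities are clear. Hence, if~$h_0$ is exchange submodular, so are
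\[
h' = [d_{01}]_+ + \varepsilon h_0
\qquad\text{and}\qquad
h'' = [d_{25}]_+ + [d_{36}]_+ + \varepsilon h_0
\]
for all~$\varepsilon > 0$. For a diagonal~$z$ of the heptagon, $d_z$ vanishes on~$\sigma_0$. So~\eqref{eq:denominators} restricts to the recursion of the heptagon, and~$[d_z]_+$ equals~$1$ on the diagonals crossing~$z$ and~$0$ on the others. The terms coming from~$\sigma_0$ are thus~$O(\varepsilon)$.

For~$h'$, all four values~\eqref{eq:beta} are~$-1 + O(\varepsilon)$. For~$h''$, we have~$\beta(3,6) = 2 + O(\varepsilon)$ and~$\beta(2,5) = -2 + O(\varepsilon)$. For small~$\varepsilon$, the set~$G$ is therefore a face for~$h'$ and not for~$h''$.

In type~$A_6$, a rotation invariant function is given by its values~$(h_2, h_3, h_4)$ on the diagonals of lengths~$2$, $3$ and~$4$ of the nonagon. Put~$h_1 = 0$ and~$h_{9-i} = h_i$, and suppose that~$h_1, \dots, h_8$ is strictly concave. For a quadrilateral with consecutive arcs of lengths~$a,b,c,d$, we then have
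\[
h_{a+b} + h_{b+c} > h_b + h_{a+b+c} = h_b + h_d,
\]
and likewise for the other pair of opposite sides. So~$h$ is exchange submodular.

Label the nonagon so that three unlabeled vertices lie between~$3$ and~$4$. Let~$\sigma$ consist of~$34$ and a triangulation of the pentagon that it cuts off. Then~\eqref{eq:beta} gives
\[
\beta(3,6) = 2h_2 - h_4, \qquad \beta(2,6) = h_2 - h_4, \qquad \beta(3,5) = -h_4, \qquad \beta(2,5) = -h_2 - h_4.
\]
These four numbers are negative for~$(h_2,h_3,h_4) = (4,7,9)$, and have mixed signs for~$(4,6,7)$. Both triples give strictly concave sequences. We conclude with Lemma~\ref{lem:facets} on the segment joining them.
\end{proof}

\end{document}
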